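\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\sh}{{\rm sh}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\en}{{\rm en}}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Transonic shocks by a single contraction]{Axisymmetric transonic shocks in divergent nozzles by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a radial transonic shock in a conical nozzle persists, and is locally unique, under axisymmetric perturbations of the incoming flow and the exit pressure. Swirl is allowed. We label streamlines by their position at the exit and write the angular momentum balance through a potential. The free boundary problem then becomes one equation in one Banach space, which is solved by the contraction principle. The proof covers every H\"older exponent $\alpha\in(0,1)$.
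\end{abstract}

\maketitle

\section{Introduction}

A steady flow of an inviscid polytropic gas in $\mathbb R^3$, with density $\rho$, velocity $\bu$, pressure $p$ and adiabatic exponent $\gamma>1$, obeys
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p={\bf 0},\qquad \dv(\rho\bu B)=0,
\end{equation}
where $B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$. The flow is supersonic where $|\bu|^2>\gamma p/\rho$ and subsonic where $|\bu|^2<\gamma p/\rho$.

\begin{definition}\label{def-shock}
Let a $C^1$ surface $\Gamma$ split an open set into two parts $\Omega^\pm$. Let $\bn$ be its unit normal pointing into $\Omega^+$, and write $[F]=F^+-F^-$ for jumps. Suppose that $U=(\rho,\bu,p)$, with $\rho>0$, is a $C^1$ solution of \eqref{euler} in each part and is continuous up to $\Gamma$ from each side. We call $\Gamma$ a \emph{transonic shock} if $U$ is supersonic in $\Omega^-$ and subsonic in $\Omega^+$, if $\bu^-\cdot\bn>\bu^+\cdot\bn>0$, and if
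\begin{equation}\label{RH}
[\rho\bu\cdot\bn]=0,\qquad(\rho\bu\cdot\bn)[\bu]+[p]\bn={\bf 0},\qquad[B]=0\quad\text{on }\Gamma .
\end{equation}
\end{definition}

Since the mass flux is not zero, the middle condition says that the tangential velocity and $\rho(\bu\cdot\bn)^2+p$ do not jump.

Courant and Friedrichs \cite{CF} described how the exit pressure selects the position of such a shock in the widening part of a nozzle; see \cite{Yuan} for radial flows. Stability was proved for a non-isentropic potential model by Bae and Feldman \cite{BF}. For the Euler system it was proved by Li, Xin and Yin in the plane \cite{LXY13} and for axisymmetric flows without swirl \cite{LXY10}. Perturbations without symmetry are studied, in other geometries, in \cite{LXYuan,WX,Weng}.

Three papers treat axisymmetric flows with swirl in a cone. Weng, Xie and Xin \cite{WXX} use Lagrangian coordinates and a singular elliptic system for the flow angle and the pressure. They also perturb the wall, but their exit pressure is $C^{1,\alpha}$ up to the wall. (Zhang \cite{Zhang} uses these coordinates for a cylinder with an external force.) Y.~Park \cite{YPark} uses a stream function and allows the gradient of the exit pressure to blow up at the wall. H.~Park \cite[Theorem 2.1]{HPark} obtains this result for all $\alpha\in(\frac12,1)$ by a Helmholtz decomposition. That proof has three nested Schauder iterations, an implicit function theorem for the shock, a weak implicit function theorem for the exit pressure, and separate uniqueness arguments in weaker norms.

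Our aim is a simpler proof of the theorem of \cite{HPark}. It rests on two choices.

First, \emph{each streamline is labelled by the angle at which it leaves the nozzle}. Any streamline coordinates make the transport equations trivial. With the usual labelling by mass flux, however, the exit pressure is composed with an unknown function, and this operation is not Lipschitz in the norm of the theorem. With our labelling only the incoming flow is composed with unknowns, and it has a derivative to spare. Thus no derivative is lost, and one contraction gives existence, the estimate and uniqueness.

Second, \emph{the angular momentum balance is integrated once}, so that all equations take values in one algebra of functions. Their linearization reduces to a scalar conormal problem, which has no singularity on the axis and is reflected across the wall.

Several ingredients are borrowed. Streamline coordinates, and the reduction to an elliptic equation with a nonlocal term, are used in \cite{LXY13,WXX}; see also \cite{WX,Weng}. Taking the square root of the stream function at the axis is an idea of \cite{WXX}. The Fredholm alternative combined with an eigenfunction expansion appears in \cite{BF}. The parity description of axisymmetric fields is classical \cite{LW}. We have not seen the exit labelling used for this problem. Beyond textbook functional analysis, the only result we quote in the proof is the local Schauder estimate, Lemma \ref{schauder}.

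Section \ref{S2} states the problem and the theorem. Section \ref{S3} turns the problem into an equation $\cF=0$. Section \ref{S4} inverts the linearization of $\cF$, and Section \ref{S5} solves the equation.

\section{Problem and Theorem}\label{S2}

\subsection{Background solution}
Let $(r,\phi,\theta)$ be spherical coordinates, with $\phi$ measured from the $x_3$-axis, and let $\be_r,\be_\phi,\be_\theta$ be the associated frame. For $0<r_\en<r_\ex$ and $\phi_0\in(0,\frac\pi2)$, the nozzle is
\[
\Omega=\{r_\en<r<r_\ex,\ 0\le\phi<\phi_0\}.
\]
Its wall $\Gamma_{\rm w}$ lies in $\{\phi=\phi_0\}$ and its exit $\Gamma_\ex$ in $\{r=r_\ex\}$.

Fix a radial solution $U_0^\pm=(\rho_0^\pm,u_0^\pm\be_r,p_0^\pm)(r)$ with a transonic shock at $r=r_\sh\in(r_\en,r_\ex)$, as in \cite{CF,Yuan}. The supersonic branch $U_0^-$ is smooth on $[r_\en,r_\ex]$, and the subsonic branch $U_0^+$ is smooth near $[r_\sh,r_\ex]$. There are positive constants $m,B_0,S_0^\pm$ such that on the two branches
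\begin{equation}\label{back}
r^2\rho_0^\pm u_0^\pm=m,\quad B=B_0,\quad p_0^\pm=S_0^\pm(\rho_0^\pm)^\gamma,\quad m(u_0^\pm)'+r^2(p_0^\pm)'=0 .
\end{equation}
At $r=r_\sh$ we have
\begin{equation}\label{beta}
m[u_0]+r_\sh^2[p_0]=0,\qquad \beta:=[p_0]>0 .
\end{equation}

\subsection{Main results}
A flow is \emph{axisymmetric} if $\rho$, $p$ and the components of $\bu=u\be_r+v\be_\phi+w\be_\theta$ do not depend on $\theta$. For a domain $D$ and a boundary portion $\Gamma$, let $\delta_x=\operatorname{dist}(x,\Gamma)$. We use the norms
\begin{align*}
\|h\|_{n,\alpha,D}^{(k,\Gamma)}={}&\sum_{j\le n}\sup_x\delta_x^{\max(j+k,0)}|\nabla^jh(x)|\\
&+\sup_{x\ne\tilde x}\min(\delta_x,\delta_{\tilde x})^{\max(n+\alpha+k,0)}\frac{|\nabla^nh(x)-\nabla^nh(\tilde x)|}{|x-\tilde x|^\alpha}.
\end{align*}

Fix $\alpha\in(0,1)$. Let $U^-\in C^{2,\alpha}(\overline\Omega)$ be an axisymmetric supersonic solution of \eqref{euler} with $B=B_0$ and with $\bu^-\cdot\be_\phi=0$ on $\Gamma_{\rm w}$. Let $p_\ex$ be an axisymmetric function on $\Gamma_\ex$. Put
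\[
\sigma=\|U^--U_0^-\|_{C^{2,\alpha}(\overline\Omega)}+\|p_\ex-p_0^+(r_\ex)\|_{1,\alpha,\Gamma_\ex}^{(-\alpha,\partial\Gamma_\ex)}.
\]

\begin{problem}\label{prob}
Find a function $f$ on $[0,\phi_0]$ and a solution $U$ of \eqref{euler} in $\Omega_f^+=\Omega\cap\{r>f(\phi)\}$ such that:
\begin{itemize}
\item[(i)] $\rho>0$, $B=B_0$, and $U$ is subsonic;
\item[(ii)] $p=p_\ex$ on the exit and $\bu\cdot\be_\phi=0$ on the wall;
\item[(iii)] $U^-$ and $U$ satisfy \eqref{RH} on $\{r=f(\phi)\}$.
\end{itemize}
\end{problem}

We measure the distance of a solution from the background by
\[
E(f,U)=\|f-r_\sh\|_{2,\alpha,(0,\phi_0)}^{(-1-\alpha,\{\phi_0\})}+\|U-U_0^+\|_{1,\alpha,\Omega_f^+}^{(-\alpha,\Gamma_{\rm w})}.
\]
Throughout, constants and smallness thresholds depend only on the background solution, $\gamma$, $\alpha$ and $\Omega$.

\begin{theorem}\label{main}
There are positive constants $\sigma_1,\eps_1,C$, with $C\sigma_1\le\eps_1$, such that the following holds when $\sigma\le\sigma_1$.
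\begin{itemize}
\item[(a)] Problem \ref{prob} has an axisymmetric solution with $E(f,U)\le C\sigma$.
\item[(b)] It is the only axisymmetric solution with $E(f,U)\le\eps_1$.
\end{itemize}
\end{theorem}

When $E$ and $\sigma$ are small, $|f-r_\sh|<\frac14$, and the strict inequalities in Problem \ref{prob} and Definition \ref{def-shock} are inherited from the background. So Theorem \ref{main} contains \cite[Theorem 2.1]{HPark}.

\section{Reformulation of Theorem \ref{main} via streamline coordinates}\label{S3}

\subsection{Function spaces}
We restrict axisymmetric flows to the plane $x_2=0$ and let $\phi$ range over $[-\phi_0,\phi_0]$. Then $\rho,u,p$ are even in $\phi$ and $v,w$ are odd. For even $f$ the domain $\Omega_f^+$ becomes
\[
Q_f=\{f(\phi)<r<r_\ex,\ |\phi|<\phi_0\}.
\]
Our reference domain is the rectangle $Q=(r_\sh,r_\ex)\times(-\phi_0,\phi_0)$, with coordinates $(t,y)$. Its sides $y=\pm\phi_0$ are the \emph{walls}, and $\delta=\phi_0-|y|$. Parity always refers to $y$. Let
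\[
X=\bigl\{h:\ \|h\|_{1,\alpha,Q}^{(-\alpha,{\rm walls})}<\infty\bigr\},\qquad
Y=\bigl\{h:\ \|h\|_{2,\alpha,Q}^{(-1-\alpha,{\rm walls})}<\infty\bigr\}.
\]
Then $\|h\|_Y\simeq\sup|h|+\|\nabla h\|_X$. The spaces $X(D)$ and $Y(D)$ on other domains $D\subset\{|y|<\phi_0\}$ are defined with the same weight $\delta$. A function of $y$ alone is regarded as a function on $Q$. This applies to the traces $h^\sh=h(r_\sh,\cdot)$ and $h^\ex=h(r_\ex,\cdot)$, which are bounded operators on $X$ and on $Y$. Set
\[
\cA h(t,y)=\frac1{\sin^2y}\int_0^yh(t,y')\sin y'\,dy'.
\]

\begin{lemma}\label{calc}
\textup{(i)} We have $Y\subset C^{1,\alpha}(\overline Q)\subset X\subset C^\alpha(\overline Q)$, and $Y\subset X$ is compact. Multiplication is bounded on $X$. If $G$ is smooth on an open set $O\subset\mathbb R^n$, then $h\mapsto G(h)$ is a $C^1$ map from $\{h\in X^n:h(\overline Q)\subset O\}$ to $X$.

\textup{(ii)} The operators $h\mapsto\int_0^yh\,dy'$ and $\cA$ are bounded on $X$. For odd $h$ and $k$,
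\[
\|h/y\|_X\le C\|h\|_Y,\qquad\|hk/y\|_X\le C\|h\|_X\|k\|_X .
\]

\textup{(iii)} Let $T:\overline Q\to\mathbb R^2$ map each wall into the line containing it, and let $\eps=\|T-{\rm id}\|_Y$ be small. Then $T$ is bi-Lipschitz and $\|T^{-1}-{\rm id}\|_{Y(T(Q))}\le C\eps$. Moreover $\|h\circ T\|_X\simeq\|h\|_{X(T(Q))}$, and likewise for $Y$.

\textup{(iv)} Let $f$ be even with $\|f-r_\sh\|_Y$ small. For axisymmetric $U$, the norm $\|U\|_{1,\alpha,\Omega_f^+}^{(-\alpha,\Gamma_{\rm w})}$ is equivalent to the $X(Q_f)$ norm of $(\rho,u,v,w,p)$, taken with the parities above.
\end{lemma}

\begin{proof}
(i) Join two points at distance $d$ by a path that first moves a distance $d$ away from the wall. Integrating $|\nabla h|\le\|h\|_X\delta^{\alpha-1}$ along it gives $X\subset C^\alpha$, and the other inclusions follow. The product and chain rules now show that products and superpositions are locally bounded in $X$. Applying this to the second derivatives of $G$ in Taylor's formula gives the $C^1$ property. Finally,
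\[
\min(\delta_x,\delta_{\tilde x})|\nabla h(x)-\nabla h(\tilde x)|\le C\min\bigl(\|h\|_Y|x-\tilde x|,\ \|h\|_{C^1}\bigr).
\]
Hence $\|h\|_X\le C\|h\|_Y^\alpha\|h\|_{C^1}^{1-\alpha}$, and compactness follows from the Arzel\`a--Ascoli theorem.

(ii) For $0\le\tau\le1$ put $h_{(\tau)}(t,y)=h(t,\tau y)$. Since $\delta(\tau y)\ge\delta(y)$, we have $\|h_{(\tau)}\|_X\le C\|h\|_X$. The first three claims follow from
\[
\int_0^yh\,dy'=y\int_0^1h_{(\tau)}\,d\tau,\quad
\cA h=\int_0^1h_{(\tau)}\frac{y\sin\tau y}{\sin^2y}\,d\tau,\quad
\frac hy=\int_0^1(h_y)_{(\tau)}\,d\tau ,
\]
where the last identity is for odd $h$. The bound for $hk/y$ is clear away from $y=0$. On $|y|\le\phi_0/2$ the last identity gives $h/y,\,k/y\in C^\alpha$, and
\[
\nabla\frac{hk}y=\frac ky\nabla h+\frac hy\nabla k-\frac hy\,\frac ky\,\nabla y\in C^\alpha .
\]

(iii) The map $T$ is $C^1$-close to the identity on a convex set, so it is bi-Lipschitz, and $\delta\circ T\simeq\delta$. Both $DT$ and $DT^{-1}=(DT)^{-1}\circ T^{-1}$ are $C^\alpha$. The chain rule gives the claim for $X$. Applying that claim to $\nabla h$ and to $(DT)^{-1}-I$, and using (i), gives the rest.

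(iv) One inequality is restriction to a plane. For the other, first let $f\equiv r_\sh$. Only a neighbourhood of the axis matters. There we use the smooth coordinates $(t,x')$, with $x'=yn$ and $n=(\cos\theta,\sin\theta)$. If $k\in C^\alpha$ vanishes at $y=0$, then $k\,\Theta(n)\in C^\alpha$ for every smooth $\Theta$, because $|n-\tilde n|\le C(|x'-\tilde x'|/|\tilde x'|)^\alpha$. For even $h$ and for odd $h$, respectively, we have
\[
\nabla_{x'}h=h_y\,n;\qquad
\partial_t(hn)=h_t\,n,\quad\nabla_{x'}(hn)=\frac hy\,I+\Bigl(h_y-\frac hy\Bigr)n\otimes n .
\]
In each formula the coefficient of $n$ or $n\otimes n$ is $C^\alpha$ and vanishes at $y=0$. So $h$, respectively $hn$, is $C^{1,\alpha}$. This suffices, since $\be_\theta=(n^\perp,0)$, $\be_\phi=\be_\theta\times\be_r$, and $\be_r$ is smooth. For general $f$, flatten the shock by the radial map that is affine on each ray and fixes the exit. It preserves the frame, and it is $C^{1,\alpha}$ in $\mathbb R^3$ by the even case. The chain rule argument of (iii) then applies.
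\end{proof}

We need the closed subspaces
\begin{align*}
X_e&=\{h\in X\text{ even}\},&X_o&=\{h\in X\text{ odd},\ h=0\text{ on the walls}\},\\
Y_e&=\{h\in Y\text{ even},\ h_y\in X_o\},&Y_o&=Y\cap X_o .
\end{align*}
A prime, as in $X_e'$, marks the subspace of functions of $y$ alone.

\subsection{Main Theorem}
For an axisymmetric flow put
\[
\eta=r\rho\,(ru\,d\phi-v\,dr),\qquad P=p-p_0^+(r),\qquad S=p/\rho^\gamma,\qquad\Lambda=rw\sin\phi ,
\]
and let $\mathcal D=u\partial_r+r^{-1}v\partial_\phi$. Suppose that the flow is $C^1$, that $\rho,p,u>0$, and that $B=B_0$. Then \eqref{euler} is equivalent to the following equations for $\phi\neq0$:
\begin{gather}
d(\sin\phi\;\eta)=0,\label{E1}\\
d(rv\,\eta-r^2P\,dr)=r^2\rho\,(w^2-v^2)\cot\phi\;dr\wedge d\phi,\label{E2}\\
\mathcal DS=\mathcal D\Lambda=0.\label{E3}
\end{gather}
Indeed, \eqref{E1} is the continuity equation. Given \eqref{E1}, equation \eqref{E2} is $r^3$ times the $\be_\phi$-component of the momentum equation,
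\[
\rho\,\mathcal Dv+\frac\rho r\,(uv-w^2\cot\phi)+\frac{p_\phi}r=0 .
\]
The $\be_\theta$-component is $\mathcal D\Lambda=0$, and the component along $\bu$ is $\rho\,\mathcal DB=\frac p{\gamma-1}\mathcal D\log S$. These three directions span $\mathbb R^3$ because $u>0$.

Our unknown is $z=(\xi,\zeta,g,P,v,s)$ in the Banach space
\[
\mathcal Z=\bigl\{z\in Y_o\times Y_e\times Y_e'\times X_e\times X_o\times X_e':\ \xi^\ex=0,\ \ \zeta(r_\sh,0)=r_\sh^2\beta\,g(0)\bigr\}.
\]
The first constraint is the labelling at the exit. The second only fixes the additive constant in the potential $\zeta$. With $\ell(t)=\frac{r_\ex-t}{r_\ex-r_\sh}$, define
\begin{equation}\label{T}
T=(R,\Phi),\qquad R=t+\ell(t)g(y),\qquad\Phi=y+\xi,\qquad\lambda=\frac{\sin\Phi}{\sin y}.
\end{equation}
For small $z$, Lemma \ref{calc}(iii) shows that $T$ maps $\overline Q$ bijectively onto $\overline{Q_f}$, where
\begin{equation}\label{f}
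f=r_\sh+g\circ(\Phi^\sh)^{-1}.
\end{equation}

The data enter through
\begin{equation}\label{V}
V=(U^--U_0^-)\circ T^\sh,\qquad\Pi=p_\ex-p_0^+(r_\ex),
\end{equation}
where $V$ is written in the components $(\rho,u,v,w,p)$. For now we treat $(V,\Pi)$ as an independent parameter. It ranges over the six-tuples in $X'$ with the parities of $(\rho,u,v,w,p,p)$ whose third entry vanishes on the walls. The state in front of the shock is
\[
(\rho^-,u^-,v^-,w^-,p^-)=(\rho_0^-,u_0^-,0,0,p_0^-)(R^\sh)+V .
\]
The state behind it, as a function on $Q$, consists of $v$ and
\begin{equation}\label{state}
\begin{gathered}
p=p_0^+(R)+P,\qquad\rho=\Bigl(\frac{p}{S_0^+\exp s}\Bigr)^{1/\gamma},\qquad w=\frac{(\lambda R)^\sh}{\lambda R}\,w^-,\\
u=\Bigl(2B_0-\frac{2\gamma p}{(\gamma-1)\rho}-v^2-w^2\Bigr)^{1/2}.
\end{gathered}
\end{equation}
Put
\[
q=R\rho\,(Ru\Phi_y-vR_y),\qquad H=R^2\rho\,(w^2-v^2)\cot\Phi\;(R_t\Phi_y-R_y\Phi_t).
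\]
Let $q^-$ be the expression $q$ at $t=r_\sh$, formed with $\rho^-,u^-,v^-$. Jumps are written as $[u]=u^\sh-u^-$, and so on. We define $\cF(z;V,\Pi)=(\cF_1,\dots,\cF_7)$ by
\begin{equation}\label{F}
\begin{aligned}
\cF_1&=Ru\Phi_t-vR_t,&\cF_2&=\lambda q-\lambda^\sh q^-,\\
\cF_3&=\zeta_y-Rvq+R^2PR_y,\qquad&\cF_4&=\zeta_t+R^2PR_t-\int_0^yH\,dy',\\
\cF_5&=q^-[u]+(R^2\Phi_y)^\sh[p],&\cF_6&=q^-[v]-(RR_y)^\sh[p],\\
\cF_7&=P^\ex-\Pi .
\end{aligned}
\end{equation}

Near the origin, $\cF$ is a $C^1$ map into
\[
\mathcal W=X_o\times X_e\times X_o\times X_e\times X_e'\times X_o'\times X_e' .
\]
To see this, note that $\lambda$ is a smooth function of $(y,\xi,\xi/y)$ and that
\[
(w^2-v^2)\cot\Phi=\frac{w^2-v^2}{y}\cdot\frac{y\cos\Phi}{\lambda\sin y}.
\]
So $\cF$ is composed of traces and the operations in Lemma \ref{calc}(i) and (ii). The parities can be read off from \eqref{F}. The components $\cF_1,\cF_3,\cF_6$ vanish on the walls because $\Phi_t$, $\zeta_y$, $R_y$, $v$ and $v^-$ do. Also $\cF(0;0,0)=0$, by \eqref{back} and \eqref{beta}.

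From now on $V(z)$ and $\Pi$ denote the values \eqref{V}. The reformulated theorem reads as follows.

\begin{theorem}\label{main2}
There are positive constants $\sigma_2,\eps_2,C$ such that, for $\sigma\le\sigma_2$, the equation
\begin{equation}\label{eq}
\cF(z;V(z),\Pi)=0
\end{equation}
has exactly one solution $z\in\mathcal Z$ with $\|z\|\le\eps_2$. This solution satisfies $\|z\|\le C\sigma$.
\end{theorem}

\subsection{Theorem \ref{main2} implies Theorem \ref{main}}
To a small $z$ we associate the shock \eqref{f} and the flow \eqref{state} composed with $T^{-1}$. Theorem \ref{main} follows from Theorem \ref{main2} and the next lemma, by choosing first $\eps_1$ and then $\sigma_1$ small.

\begin{lemma}\label{equiv}
Let $\sigma$ and $\eps$ be small.
\begin{itemize}
\item[(a)] If $z$ solves \eqref{eq} and $\|z\|\le\eps$, then the associated pair $(f,U)$ solves Problem \ref{prob}, and $E(f,U)\le C(\|z\|+\sigma)$.
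\item[(b)] Every axisymmetric solution of Problem \ref{prob} with $E(f,U)\le\eps$ is associated with a solution $z$ of \eqref{eq} with $\|z\|\le C\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} (Translating the equations.) Consider a map $T$ of the form \eqref{T} and a flow near $U_0^+$ on $Q_f$, pulled back to $Q$. Then
\[
T^*\eta=R\rho\,\cF_1\,dt+q\,dy .
\]
So $\cF_1=0$ means that the lines $y={\rm const}$ are mapped to integral curves of $\mathcal D$. Assume this. Inside $Q$ the map $T$ is $C^2$ and the flow is $C^1$, so we may pull back \eqref{E1}--\eqref{E3}.

\emph{Mass.} We have $T^*(\sin\phi\;\eta)=\lambda q\sin y\,dy$. Thus \eqref{E1} says that $\lambda q$ does not depend on $t$. The vector ${\bf N}=R\Phi_y\be_r-R_y\be_\phi$ is normal to the shock, and $q=R\rho\,\bu\cdot{\bf N}$ there. So the first condition in \eqref{RH} is $q^\sh=q^-$. The two statements together are equivalent to $\cF_2=0$.

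\emph{Jump of momentum.} Given $q^\sh=q^-$, the second condition in \eqref{RH} reads $q^-[\bu]+R[p]{\bf N}={\bf 0}$. Its components are $\cF_5=0$, $\cF_6=0$ and $[w]=0$.

\emph{Transport.} Equations \eqref{E3} say that $S$ and $\lambda Rw$ do not depend on $t$. Together with $[w]=0$ and $B=B_0$, this is \eqref{state} for some $s=s(y)$.

\emph{Angular momentum.} Equation \eqref{E2} becomes
\[
\partial_t(Rvq-R^2PR_y)+\partial_y(R^2PR_t)=H .
\]
It says that the form
\begin{equation}\label{form}
\Bigl(\int_0^yH\,dy'-R^2PR_t\Bigr)dt+(Rvq-R^2PR_y)\,dy
\end{equation}
is closed. Equivalently, $\cF_3=\cF_4=0$ for some $\zeta$.

\emph{Exit and wall.} Since $T$ is the identity on the exit, the exit condition is $\cF_7=0$. The slip condition is $v\in X_o$.

{\bf Step 2.} (Proof of (a).) The difference $(\rho,u,v,w,p)-(\rho_0^+,u_0^+,0,0,p_0^+)(R)$ is a $C^1$ function of $(z,V)$ with values in $X^5$, and it vanishes at the origin. Also $\|V(z)\|_X\le C\sigma$. Lemma \ref{calc}(iii) and (iv) give the bound on $E$. In particular $U$ is $C^1$ across the axis. Step 1 shows that it solves Problem \ref{prob}.

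{\bf Step 3.} (Proof of (b).) We must construct $T$. On the axis and on the wall we have $v=v^-=0$ and $[p]\ne0$. The $\be_\phi$-component of \eqref{RH} therefore gives $f'(0)=f'(\phi_0)=0$. So the even extension of $f-r_\sh$ lies in $Y_e'$ and has norm at most $C\eps$.

Flatten the shock by $T_0(t,y)=(t+\ell(t)(f(y)-r_\sh),\,y)$, and write $T_0^*\eta=\eta_1dt+\eta_2dy$. Then $\|\eta_1\|_X+\|\eta_2-m\|_X\le C\eps$. By \eqref{E1},
\[
\sin y\;T_0^*\eta=d\Psi,\qquad\Psi=\sin^2y\;\cA\eta_2 .
\]
By the slip condition $\Psi$ is constant on the walls. Write this constant as $m_1(1-\cos\phi_0)$; then $|m_1-m|\le C\eps$. Define an odd function $y_1$ by
\[
\sin\frac{y_1}2=k\sin y,\qquad k=\Bigl(\frac{\cA\eta_2}{2m_1}\Bigr)^{1/2}.
\]
Then $\Psi=m_1(1-\cos y_1)$, so $y_1=\pm\phi_0$ on the walls. Differentiating this identity gives
\[
dy_1=\frac{\eta_1dt+\eta_2dy}{2m_1k\cos(y_1/2)} .
\]
Since $\cA1=1/(2\cos^2\frac y2)$, these formulas give $y_1=y$ when $\eta_1=0$ and $\eta_2=m_1=m$. Hence $\|y_1-y\|_Y\le C\eps$ by Lemma \ref{calc}(i) and (ii).

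Now relabel the streamlines at the exit, and adjust the radial coordinate to the new label:
\[
\hat y=(y_1^\ex)^{-1}\circ y_1,\qquad g=(f-r_\sh)\circ(\hat y^\sh)^{-1},\qquad
\ell(\hat t\,)=\ell(t)\,\frac{r_\ex-f(y)}{r_\ex-r_\sh-g(\hat y)} .
\]
The last formula defines $\hat t$. It is equivalent to
\[
\hat t+\ell(\hat t\,)g(\hat y)=t+\ell(t)(f(y)-r_\sh).
\]
By Lemma \ref{calc}(i) and (iii), the map $K=(\hat t,\hat y)$ is within $C\eps$ of the identity in $Y$. It maps each side of $Q$ onto itself, so it is a bijection of $\overline Q$, and it fixes the exit pointwise. Therefore $T=T_0\circ K^{-1}$ has the form \eqref{T}, with $\xi\in Y_o$, $\xi^\ex=0$, $g\in Y_e'$ and $\|\xi\|_Y+\|g\|_Y\le C\eps$. Moreover $\Psi\circ K^{-1}$ depends only on $y$, which gives $\cF_1=0$.

Let $P$, $v$ and $s=\log(S/S_0^+)$ be those of $U\circ T$. Let $\zeta$ be the potential of \eqref{form}, normalized as in $\mathcal Z$. It lies in $Y_e$, because the $dy$-coefficient of \eqref{form} lies in $X_o$. Then $\|z\|\le C\eps$, and $z$ solves \eqref{eq} by Step 1.
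\end{proof}

\subsection{Outline of the proof of Theorem \ref{main2}}
The main step is the following linear statement, proved in Section \ref{S4}.

\begin{proposition}\label{lin}
The operator $L=D_z\cF(0;0,0):\mathcal Z\to\mathcal W$ is an isomorphism.
\end{proposition}

In Section \ref{S5} we check that $z\mapsto V(z)$ has a small Lipschitz constant. The map $z\mapsto z-L^{-1}\cF(z;V(z),\Pi)$ is then a contraction.

\section{Proof of Proposition \ref{lin}}\label{S4}

\subsection{Linearization}
Write $(\bar\rho,\bar u,\bar p)=(\rho_0^+,u_0^+,p_0^+)(t)$ and $\dv\xi=\xi_y+\xi\cot y$. Put
\[
a=\frac1{m\bar u}\Bigl(1-\frac{\bar\rho\bar u^2}{\gamma\bar p}\Bigr),\qquad
b=\frac1{mt^2\bar u},\qquad
\chi=\frac1\gamma+\frac{\bar p}{(\gamma-1)\bar\rho\bar u^2}.
\]
These functions of $t$ are positive; for $a$, this is subsonicity.

Let $V=0$, so that $w=0$ and $q^-=m\Phi_y^\sh$. By \eqref{state}, the linear parts of $\rho-\rho_0^+(R)$ and $u-u_0^+(R)$ are
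\[
\dot\rho=\frac{\bar\rho}\gamma\Bigl(\frac P{\bar p}-s\Bigr),\qquad
\dot u=-\frac{t^2}m\Bigl(P+\frac{\bar p\,s}{\gamma-1}\Bigr).
\]
Since $R^2\rho_0^+(R)u_0^+(R)=m$, we get, to first order,
\[
R^2\rho u=m\,(1-at^2P-\chi s),\qquad\lambda\Phi_y=1+\dv\xi,\qquad H=0 .
\]
Next, $\cF_5=\Phi_y(m[u]+R^2[p])$ at $t=r_\sh$. By \eqref{back} and \eqref{beta}, the function $m(u_0^+-u_0^-)+r^2(p_0^+-p_0^-)$ vanishes at $r_\sh$ and has derivative $2r_\sh\beta$ there. So the linear part of $\cF_5$ is $(m\dot u+t^2P)^\sh+2r_\sh\beta g$, in which $P$ cancels. Altogether,
\begin{align*}
L_1z&=t\bar u\,\xi_t-v,&L_2z&=m\bigl(\dv(\xi-\xi^\sh)-at^2P-\chi s\bigr),\\
L_3z&=\zeta_y-mtv,&L_4z&=\zeta_t+t^2P,\\
L_5z&=2r_\sh\beta g-\frac{r_\sh^2\bar p^\sh}{\gamma-1}\,s,&L_6z&=mv^\sh-r_\sh\beta g',\\
L_7z&=P^\ex .
\end{align*}

Consider $Lz=(G_1,\dots,G_7)\in\mathcal W$. Equations 3 to 6, with the normalization of $\zeta$ in $\mathcal Z$, are equivalent to
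\begin{gather*}
v=\frac{\zeta_y-G_3}{mt},\qquad P=\frac{G_4-\zeta_t}{t^2},\\
r_\sh^2\beta g=\zeta^\sh-\int_0^y(G_3^\sh+r_\sh G_6)\,dy',\qquad
s=\frac{\gamma-1}{r_\sh^2\bar p^\sh}\,(2r_\sh\beta g-G_5).
\end{gather*}
For every $\zeta\in Y_e$ these formulas give $v,P,g,s$ in the required spaces. Substituting them in equations 1, 2 and 7 leaves
\begin{equation}\label{reduced}
\xi_t-b\zeta_y=F_1,\qquad\dv(\xi-\xi^\sh)+a\zeta_t-c\,\zeta^\sh=F_2,\qquad\zeta_t^\ex=F_3 .
\end{equation}
Here $(F_1,F_2,F_3)\in X_o\times X_e\times X_e'$ depends linearly and boundedly on $G_1,\dots,G_7$, and
\[
c(t)=\frac{2(\gamma-1)}{r_\sh^3\,\bar p^\sh}\,\chi(t)>0 .
\]
The coefficient $c$ comes from the term $2r_\sh\beta g$, that is, from the widening of the nozzle. Proposition \ref{lin} is now the case $\tau=1$ of the following lemma.

\begin{lemma}\label{linsys}
For $\tau\in\{0,1\}$, the operator
\[
\cL_\tau(\xi,\zeta)=\Bigl(\xi_t-b\zeta_y,\ \ \dv(\xi-\xi^\sh)+a\zeta_t-\tau c\,\zeta^\sh,\ \ \zeta_t^\ex+(1-\tau)\zeta^\ex\Bigr)
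\]
is an isomorphism from $\{\xi\in Y_o:\xi^\ex=0\}\times Y_e$ onto $X_o\times X_e\times X_e'$.
\end{lemma}

\subsection{Proof of Lemma \ref{linsys}}
We use the classical local Schauder estimate. For $n=0$ see \cite[Section 8.11]{GT} and \cite[Chapter 5]{Lieb}. The case $n=1$ follows by tangential difference quotients.

\begin{lemma}\label{schauder}
Let $\mathcal B_\varrho$ be either the ball $\{|x|<\varrho\}\subset\mathbb R^3$ or its half $\{x_1>0\}$, and let $n\in\{0,1\}$. Suppose that $A$ is a uniformly elliptic matrix and that $A,G,\nu,k\in C^{n,\alpha}(\overline{\mathcal B_2})$. Let $h\in H^1(\mathcal B_2)$ solve $\nabla\cdot(A\nabla h+G)=0$ weakly. For a half-ball, assume also the conormal condition $(A\nabla h+G)_1=\nu h+k$ on $\{x_1=0\}$. Then $h\in C^{n+1,\alpha}(\overline{\mathcal B_1})$ and
\[
\|h\|_{C^{n+1,\alpha}(\overline{\mathcal B_1})}\le C\bigl(\|h\|_{H^1}+\|G\|_{C^{n,\alpha}}+\|k\|_{C^{n,\alpha}}\bigr),
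\]
where $C$ depends only on $\alpha$, the ellipticity, and the norms of $A$ and $\nu$.
\end{lemma}

The operators $\cL_\tau$ are bounded by Lemma \ref{calc}(ii), and $\cL_1-\cL_0$ is compact by Lemma \ref{calc}(i). By the Fredholm alternative, it suffices to show that both are injective and that $\cL_0$ is onto. Let $\Sigma=\{\phi<\phi_0\}$ be the cap in the unit sphere.

{\bf Step 1.} (Injectivity.) Let $\cL_\tau(\xi,\zeta)=0$. Take an axisymmetric Neumann eigenfunction $\psi$ of $\Sigma$, so that
\[
-\dv\psi'=\mu\psi,\qquad\psi'(\phi_0)=0,\qquad\mu\ge0 .
\]
Put $Z(t)=\int_0^{\phi_0}\zeta\psi\sin y\,dy$. The first equation gives $\xi-\xi^\sh=\int_{r_\sh}^tb\zeta_y\,dt'$, and this function vanishes on the walls. Multiply the second equation by $\psi\sin y$ and integrate by parts twice in $y$. With the third equation, this gives
\[
aZ'=\tau c\,Z(r_\sh)+\mu\int_{r_\sh}^tbZ\,dt',\qquad Z'(r_\ex)+(1-\tau)Z(r_\ex)=0 .
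\]

Suppose that $Z(r_\sh)>0$. Then $Z'\ge0$ as long as $Z>0$, so $Z$ stays positive. If $\tau=1$ we even have $Z'>0$. For both values of $\tau$ this contradicts the condition at $r_\ex$. The same argument applies to $-Z$. Hence $Z(r_\sh)=0$, and $Z\equiv0$ by Gronwall's inequality. The eigenfunctions are complete, so $\zeta=0$. Then $\xi_t=0$ and $\xi^\ex=0$, so $\xi=0$.

{\bf Step 2.} (A scalar problem.) Let $(F_1,F_2,F_3)\in X_o\times X_e\times X_e'$ have norm $N$. Regard $F_2$, $F_3$ and the vector field $F_1\be_\phi$ as defined on the cylinder $\mathcal C=(r_\sh,r_\ex)\times\Sigma$, with the product measure. By Lemma \ref{calc}(iv) they keep their regularity across the axis.

The Lax--Milgram theorem gives a unique $\zeta\in H^1(\mathcal C)$ such that, for all $\varphi\in H^1(\mathcal C)$,
\begin{equation}\label{weak}
\int_{\mathcal C}(a\zeta_t-F_2)\varphi_t+(b\nabla_\Sigma\zeta+F_1\be_\phi)\cdot\nabla_\Sigma\varphi
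=\int_\Sigma\bigl(a(F_3-\zeta)-F_2\bigr)^\ex\varphi^\ex .
\end{equation}
The term $\int_\Sigma(a\zeta\varphi)^\ex$ makes the problem coercive. We have $\|\zeta\|_{H^1}\le CN$, and $\zeta$ is axisymmetric by uniqueness. In local coordinates on $\Sigma$, \eqref{weak} has the form considered in Lemma \ref{schauder}.

{\bf Step 3.} (Regularity up to the wall.) Near the wall use the coordinates $(t,y,\theta)$, in which
\[
A=\operatorname{diag}(a\sin y,\ b\sin y,\ b/\sin y),\qquad G=(-F_2\sin y,\ F_1\sin y,\ 0).
\]
Reflect $\zeta$, $F_2$, $F_3$ and $\sin y$ evenly across $y=\phi_0$, and reflect $F_1$ oddly. The extended $\zeta$ is a weak solution of the extended problem, whose coefficients are Lipschitz. The extended data are $C^\alpha$, because $F_1$ vanishes on the wall. The edges of $\mathcal C$ have now disappeared. Lemma \ref{schauder} with $n=0$ gives
\[
\|\zeta\|_{C^{1,\alpha}(\overline{\mathcal C})}\le CN ,
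\]
and $\zeta_y=0$ on the wall by symmetry.

{\bf Step 4.} (Weighted estimate.) Work in local coordinates, on a ball of radius $2d$ contained in $\mathcal C$ or on a half-ball of radius $2d$ centred on an end of $\mathcal C$. Call the centre $x_0$, and take $d$ to be a small fixed multiple of $\delta(x_0)$. For a function $F$ with the regularity of $X$, put
\[
\hat F(x)=d^{-\alpha}\bigl(F(x_0+dx)-F(x_0)\bigr).
\]
By the definition of the norm, $\|\hat F\|_{C^{1,\alpha}(\overline{\mathcal B_2})}\le C\|F\|_X$.

Let $\zeta_1$ be the first order Taylor polynomial of $\zeta$ at $x_0$, and put $h(x)=d^{-1-\alpha}(\zeta-\zeta_1)(x_0+dx)$. By Step 3, $\|h\|_{C^1}\le CN$. Subtracting the constant $(A\nabla\zeta+G)(x_0)$ from the flux shows that $h$ solves the problem of Lemma \ref{schauder} with
\[
A(x_0+dx),\qquad(G+A\nabla\zeta_1)^{\wedge},\qquad0,\qquad(\nu\zeta+k)^{\wedge}
\]
in place of $A,G,\nu,k$. The new data are bounded by $CN$ in $C^{1,\alpha}$. The case $n=1$ of the lemma gives, on the ball or half-ball of radius $d$,
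\[
d^{1-\alpha}\sup|\nabla^2\zeta|+d\,[\nabla^2\zeta]_{C^\alpha}\le CN .
\]
These balls and half-balls cover every pair of points whose distance is a small fraction of their distance from the wall. For the other pairs, the bound on $|\nabla^2\zeta|$ already controls the weighted H\"older quotient. Hence $\zeta\in Y_e$.

{\bf Step 5.} (Recovering $\xi$.) Put $J=a\zeta_t-F_2\in X_e$. By Step 4, \eqref{weak} holds classically:
\[
J_t+\dv(b\zeta_y+F_1)=0,\qquad J^\sh=0,\qquad\zeta_t^\ex+\zeta^\ex=F_3 .
\]
Define $\tilde\xi=\int_{r_\sh}^t(b\zeta_y+F_1)\,dt'$. This function is odd, it vanishes on the walls, and $\tilde\xi_t\in X$. Integrating the equation in $t$ gives $\dv\tilde\xi=-J$. Therefore
\[
\tilde\xi=-\sin y\;\cA J,\qquad\tilde\xi_y=-J+\cos y\;\cA J\in X ,
\]
so $\tilde\xi\in Y_o$. Let $\xi=\tilde\xi-\tilde\xi^\ex$. Then $\xi^\ex=0$ and $\xi-\xi^\sh=\tilde\xi$, so $\cL_0(\xi,\zeta)=(F_1,F_2,F_3)$. This proves Lemma \ref{linsys} and Proposition \ref{lin}.\qed

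\section{Proof of Theorem \ref{main2}}\label{S5}

Let $W$ be the vector of the five components of $U^--U_0^-$ on the rectangle $[r_\en,r_\ex]\times[-\phi_0,\phi_0]$. Then $\|W\|_{C^{2,\alpha}}\le C\sigma$. The curve $T_z^\sh$ depends affinely on $z$. For small $z$ it lies in this rectangle and is bounded in $C^{1,\alpha}$. We have $V(z)=W\circ T_z^\sh$, and
\[
V(z)-V(\tilde z)=\Bigl(\int_0^1DW\circ T^\sh_{\tilde z+\tau(z-\tilde z)}\,d\tau\Bigr)\bigl(T_z^\sh-T_{\tilde z}^\sh\bigr).
\]
The integrand has $C^{1,\alpha}$ norm at most $C\sigma$. Since $C^{1,\alpha}\subset X$, it follows that
\begin{equation}\label{Vlip}
\|V(z)\|_X+\|\Pi\|_X\le C\sigma,\qquad\|V(z)-V(\tilde z)\|_X\le C\sigma\|z-\tilde z\| .
\end{equation}
Note that $\Pi$ does not depend on $z$. This is where the labelling at the exit is used.

The solutions of \eqref{eq} are the fixed points of
\[
\mathcal J(z)=z-L^{-1}\cF(z;V(z),\Pi).
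\]
Because $\cF$ is $C^1$, there is $\eps_2>0$ such that $\|I-L^{-1}D_z\cF\|\le\frac14$ and $\|D_{(V,\Pi)}\cF\|\le C$ whenever $z$ and $(V,\Pi)$ have norm at most $\eps_2$. For small $\sigma$ and $\|z\|,\|\tilde z\|\le\eps_2$, the bounds \eqref{Vlip} give
\[
\|\mathcal J(z)-\mathcal J(\tilde z)\|\le\bigl(\tfrac14+C\sigma\bigr)\|z-\tilde z\|,\qquad\|\mathcal J(0)\|\le C\sigma .
\]
Choose $\sigma_2$ so small that also $C\sigma_2\le\min(\frac14,\frac{\eps_2}2)$. Then $\mathcal J$ maps the closed ball $\{\|z\|\le\eps_2\}$ into itself, with Lipschitz constant at most $\frac12$. It has exactly one fixed point there, and that point satisfies $\|z\|\le2\|\mathcal J(0)\|\le2C\sigma$. This proves Theorem \ref{main2}, and with it Theorem \ref{main}.\qed

\end{document}
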